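\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\DTA}{\mathrm{DT}_{\calA}}
\newcommand{\DTX}{\mathrm{DT}_{\calX}}
\newcommand{\dtA}{\mathrm{dt}_{\calA}}
\newcommand{\dtX}{\mathrm{dt}_{\calX}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Cluster exponents and degrees of Weyl groups via a Morse index}
\author{Claude}
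\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of de Saint Germain and Lu, proved by them type by type, identifies the
cluster exponents of a finite type cluster ensemble with the degrees of the Weyl group.
We give a short proof that treats all types at once. It uses Zamolodchikov periodicity
and linear algebra, and it does not require the coordinates of the fixed point.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $\Phi$ be an indecomposable finite root system of rank $n$ and Coxeter number $h$,
and let $d_1\le\cdots\le d_n$ be the degrees of its Weyl group. The classification of
S.~Fomin and A.~Zelevinsky \cite{FZII} attaches to $\Phi$ a cluster ensemble
$(\calA,\calX,p)$ with trivial coefficients, in the sense of \cite{FG}. The ensemble
carries Donaldson--Thomas transformations $\DTA$ and $\DTX$, whose orders divide $h+2$.
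A.~de Saint Germain and J.-H.~Lu \cite{dSGL} showed that each of them fixes exactly one
positive point, and that the eigenvalues of the differential at this point recover
$d_1,\dots,d_n$. For simply-laced $\Phi$ this is the level $2$ case of a conjecture of
Y.~Mizuno \cite[Conjecture 3.8]{Miz20}, which was checked for type $A$ in \cite{Miz20}
and for type $D$ by R.~Takenaka \cite{Tak}.

The proof in \cite{dSGL} finds the fixed point in each Cartan--Killing type and then
evaluates a determinant in each type. Its authors ask for a uniform argument
\cite[\S1.4]{dSGL}, and this paper supplies one. Mizuno \cite{Miz26} has recently
described the fixed points of rotations of braid varieties uniformly, by means of
Steinberg cross-sections and fusion rings. The argument below is independent of that
work and involves no algebraic groups.

\subsection{Statements of main results}
Write $\calA_{>0}$ and $\calX_{>0}$ for the manifolds of positive real points of $\calA$
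and $\calX$. We prove the following two results, which are Theorems A and B of
\cite{dSGL}. No result of that paper is used.

\begin{thmA}[Proposition \ref{p:fixed}]
There is exactly one point ${\bf a}\in\calA_{>0}$ fixed by $\DTA$ and exactly one point
${\bf b}\in\calX_{>0}$ fixed by $\DTX$. They satisfy $p({\bf a})={\bf b}$.
\end{thmA}

Let $\dtA$ and $\dtX$ be the differentials of $\DTA$ and $\DTX$ on
$T_{\bf a}\calA_{>0}$ and $T_{\bf b}\calX_{>0}$. Put
\[
N=h+2,\qquad \zeta=e^{2\pi\ii/N},\qquad m_j=d_j-1 .
\]

\begin{thmB}
Let $\Phi$ be any indecomposable finite root system, simply-laced or not.

{\rm 1) (Proposition \ref{p:linear}).} There are bases in which $\dtA$ and $\dtX$ are
given by one and the same matrix.

{\rm 2) (Theorem \ref{t:main}).} Their characteristic polynomial is
$\calP_\Phi(x)=\prod_{j=1}^n(x-\zeta^{d_j})$.

{\rm 3) (Proposition \ref{p:heights}).} With $\hgt$ the height function on roots,
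$\calP_\Phi(x)$ is characterized by
\begin{equation}\label{eq:heights}
\left(\frac{x^{N}-1}{x-1}\right)^n=\calP_\Phi(x)\prod_{\gamma\in\Phi}
\bigl(x-\zeta^{\hgt(\gamma)}\bigr).
\end{equation}
\end{thmB}

\subsection{Main steps in the proofs}
The substance lies in 2) of Theorem B. Let $C$ be the adjacency matrix of the Dynkin
diagram, whose eigenvalues are $2\cos(\pi m_j/h)$. The differentials $\dtA$ and $\dtX$ are
governed by $K_*^{-1}C$, where $K_*$ is a diagonal matrix with entries greater than $1$.
Periodicity shows that the eigenvalues of $K_*^{-1}C$ are $2\cos(\pi e_j/N)$ for some
integers $e_1\le\cdots\le e_n$. We obtain $e_j=d_j$ from two opposite inequalities.

\smallskip
(I) Multiplication by $K_*^{-1}$ moves the eigenvalues of $C$ towards $0$. Since $e_j$ is
an integer, this forces $e_j$ to lie between $d_j$ and $N/2$. In particular
$|N-2e_j|\le|N-2d_j|$ for each $j$.

\smallskip
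(II) The sum $\sum_j|N-2e_j|$ is the Morse index of a Hermitian form that is defined for
every positive solution of the $Y$-system. Periodicity keeps the form nondegenerate, so
its index is the same for all solutions. Letting the solution go to infinity gives
$\sum_j|N-2e_j|\ge\sum_j|N-2d_j|$.

\begin{example}
In type $E_8$ one has $N=32$, and $e_j+e_{9-j}=32$ because the diagram is bipartite.
Step (I) gives $e_1\ge2$, $e_2\ge8$, $e_3\ge12$, $e_4\ge14$. Step (II) gives
$e_1+e_2+e_3+e_4\le36$. \hfill$\diamond$
\end{example}

Several ingredients have precedents. The matrix $K_*$, and the view of $\dtA$ as a
Coxeter element deformed by $K_*$, come from \cite{dSGL}, as does the deduction of 3) from
2). The eigenvalue comparison in (I) is Ostrowski's \cite{Ost}. Showing that a quantity is
constant on the solutions of a $Y$-system, and then evaluating it in a tropical limit, is
the method used for dilogarithm identities by Frenkel--Szenes, Chapoton and Nakanishi
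\cite{FS,Cha,Nak}. The tropical sign pattern that appears, $h$ steps of one sign followed
by two of the other, goes back to \cite{FZY}. Computing a Morse index frequency by
frequency under twisted boundary conditions is an idea of Bott \cite{Bott}. The uniqueness
of positive constant solutions of $Y$-systems is known; see \cite{HR}, which also uses a
contraction argument. To our knowledge, the index inequality (II) and its combination
with (I) are new.

\subsection{Notational conventions and quoted results}\label{ss:nota}
Let $A=(a_{i,j})$ be the Cartan matrix of $\Phi$, and put $C=(c_{i,j})=2I_n-A^T$. Thus
$c_{i,i}=0$, and $c_{i,j}=-a_{j,i}\ge0$ for $i\ne j$. Fix $\delta_i>0$ with
$\delta_ic_{i,j}=\delta_jc_{j,i}$, and give $\CC^n$ the inner product
$\langle v,w\rangle=\sum_i\delta_i\overline{v_i}w_i$. Then $C$ and all real diagonal
matrices are self-adjoint. For $s\in\RR$ let
\[
[s]_+=\max(s,0),\qquad \ell(s)=\log(1+e^s).
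\]
These functions act on vectors entry by entry. Note that $0<\ell'<1$ and
$0\le\ell(s)-[s]_+\le\log2$.

Besides the definitions recalled in \S\ref{ss:DT}, we quote three results.

\smallskip
(F1) \emph{Spectrum of $C$} (\cite{Cox,BLM}; see also \cite[\S\S3.16--3.19]{Hum}).
One has $m_1=1$ and $m_j+m_{n+1-j}=h$, and the eigenvalues of $C$ are
$2\cos(\pi m_j/h)$ for $1\le j\le n$. By the Perron--Frobenius theorem, the largest one,
$\lambda=2\cos(\pi/h)$, has an eigenvector $\xi\in(\RR_{>0})^n$.

\smallskip
(F2) \emph{Zamolodchikov periodicity} (\cite[Theorem 1.1]{FZY}; see also \cite{Kel}).
If positive numbers $Y_i(t)$, for $1\le i\le n$ and $t\in\ZZ$, satisfy
$Y_i(t+1)Y_i(t-1)=\prod_j(1+Y_j(t))^{c_{i,j}}$, then $Y_i(t+2N)=Y_i(t)$.
This is the statement $(\DTX)^{h+2}=\mathrm{Id}$, on which the definition of cluster
exponents rests.

\smallskip
(F3) \emph{Kostant's theorem} \cite[Theorem 3.20]{Hum}. For $k\ge1$, the number of roots of
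height $k$ equals the number of $j$ with $m_j\ge k$. This is needed only for 3) of
Theorem B.

\section{DT transformations and their fixed points in finite type}

\subsection{DT transformations as time shifts}\label{ss:DT}
We follow the conventions of \cite{FZIV,dSGL}. For a seed $({\bf x},{\bf y},B)$, the
ensemble map is given by $p^*y_k=\prod_jx_j^{b_{j,k}}$. Mutation at $k$ fixes $x_i$ for
$i\neq k$ and acts by
\[
x_kx_k'=\prod_jx_j^{[b_{j,k}]_+}+\prod_jx_j^{[-b_{j,k}]_+},\qquad y_k'=y_k^{-1},\qquad
y_i'=y_i\,y_k^{[b_{k,i}]_+}(1+y_k)^{-b_{k,i}}\quad(i\ne k).
\]
On $B$, possibly extended by further rows, it negates row $k$ and column $k$, and it adds
$[b_{i,k}]_+[b_{k,j}]_+-[-b_{i,k}]_+[-b_{k,j}]_+$ to every other entry $b_{i,j}$.
If a sequence of mutations takes $\binom{B}{I_n}$ to $\binom{B}{-I_n}$, then $\DTA^*$ and
$\DTX^*$ send the initial clusters ${\bf x}$ and ${\bf y}$ to the final ones. The two maps
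do not depend on the initial seed or on the sequence \cite{GS,KD}.

Split $\{1,\dots,n\}=J_0\sqcup J_1$ so that every edge of the Dynkin diagram joins $J_0$
to $J_1$, and write $J_t=J_{t\bmod2}$ for $t\in\ZZ$. All orientations of a tree are related
by mutations at sinks and sources. An ensemble of type $\Phi$ therefore has a seed
$\Sigma_0$ whose matrix $B$ is given by
\[
b_{k,i}=-c_{i,k},\qquad b_{i,k}=c_{k,i}\qquad(k\in J_0,\ i\in J_1),
\]
with all other entries zero. Define seeds $\Sigma_t=({\bf x}_t,{\bf y}_t,B_t)$ for
$t\in\ZZ$ by requiring that $\Sigma_{t+1}$ arise from $\Sigma_t$ by mutating once at each
$k\in J_t$.

When row $k$ of a matrix is $\le0$ and column $k$ is $\ge0$, mutation at $k$ only negates
that row and that column. Hence $B_t=(-1)^tB$, and the passage from $\Sigma_0$ to
$\Sigma_2$ takes $\binom{B}{I_n}$ to $\binom{B}{-I_n}$. So $\DTA^*{\bf x}_0={\bf x}_2$ and
$\DTX^*{\bf y}_0={\bf y}_2$.

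On the positive points, put $\alpha_i(t)=\log x_{t;i}$ for $i\in J_{t+1}$, and
$\beta_i(t)=\log y_{t;i}$ for $i\in J_t$. The mutation rules become components of the
$T$-system and the $Y$-system
\begin{align}
\alpha(t+1)+\alpha(t-1)&=\ell(C\alpha(t)),\label{eq:T}\\
\beta(t+1)+\beta(t-1)&=C\,\ell(\beta(t)),\label{eq:Y}
\end{align}
and the ensemble map becomes $\beta(t)=C\alpha(t)$.

Viewed as a recursion for sequences $\ZZ\to\RR^n$, each of these systems splits into two
independent halves. The \emph{even half} involves the entries $(i,t)$ with $i\in J_t$, and
the \emph{odd half} those with $i\in J_{t+1}$. A solution of one half is determined by its
$n$ entries at times $-1$ and $0$, and these can be chosen freely. For the odd half of
\eqref{eq:T} they are the numbers $\log x_{0;i}$. For the even half of \eqref{eq:Y} they
are the numbers $\pm\log y_{0;i}$. We conclude that
\emph{$\calA_{>0}$ is the space of solutions of the odd half of \eqref{eq:T},
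$\calX_{>0}$ is the space of solutions of the even half of \eqref{eq:Y}, and both DT
transformations act by the shift $t\mapsto t+2$.}

\subsection{Fixed points}

\begin{proposition}\label{p:fixed}
Theorem A holds.
\end{proposition}

\begin{proof}
A solution of one half that is invariant under $t\mapsto t+2$ assigns a single number to
each $i$. So the fixed points in $\calA_{>0}$ and $\calX_{>0}$ correspond to the solutions
in $\RR^n$ of
\[
\alpha=\tfrac12\,\ell(C\alpha)\qquad\text{and}\qquad\beta=\tfrac12\,C\ell(\beta),
\]
respectively. In the norm $\max_i|v_i|/\xi_i$, the map $\ell$ is $1$-Lipschitz and $C$ is
$\lambda$-Lipschitz. As $\lambda<2$, both right-hand sides are contractions, and the
equations have unique solutions $\alpha_*$ and $\beta_*$. The vector $C\alpha_*$ solves
the second equation. Hence $\beta_*=C\alpha_*$, which says that $p({\bf a})={\bf b}$.
\end{proof}

\subsection{Linearization}
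For a solution $\beta:\ZZ\to\RR^n$ of the full system \eqref{eq:Y}, let $K_\beta(t)$ be the
diagonal matrix with entries
\[
1/\ell'(\beta_i(t))=1+e^{-\beta_i(t)}>1.
\]
Write $K_*$ for this matrix when $\beta$ is the constant solution $\beta_*$. The
linearization of \eqref{eq:Y} along $\beta$ is
\begin{equation}\label{eq:LY}
w(t+1)+w(t-1)=CK_\beta(t)^{-1}w(t).
\end{equation}

\begin{lemma}\label{l:periodic}
The sequence $K_\beta$ and all solutions $w:\ZZ\to\CC^n$ of \eqref{eq:LY} are
$2N$-periodic.
\end{lemma}

\begin{proof}
By (F2), every solution of \eqref{eq:Y} is $2N$-periodic, and so $K_\beta$ is too. A real
solution $w$ of \eqref{eq:LY} is the derivative at $\epsilon=0$ of the solution of
\eqref{eq:Y} that takes the values $\beta(t)+\epsilon w(t)$ at $t=0,1$. It is therefore
$2N$-periodic. For complex $w$, take real and imaginary parts.
\end{proof}

The matrix $K_*^{-1}C$ is self-adjoint for the inner product $\langle v,K_*w\rangle$, so it
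is diagonalizable with real eigenvalues. The next lemma is step (I).

\begin{lemma}\label{l:bound}
The eigenvalues of $K_*^{-1}C$ are $2\cos(\pi e_j/N)$ for integers
$0<e_1\le\cdots\le e_n<N$, and $e_j$ lies in the closed interval with endpoints $d_j$ and
$N/2$.
\end{lemma}

\begin{proof}
Since $K_*\ge I_n$, the Rayleigh quotient $\langle v,Cv\rangle/\langle v,K_*v\rangle$ lies
between $0$ and $\langle v,Cv\rangle/\langle v,v\rangle$. By the min-max principle and
(F1), the $j$-th largest eigenvalue of $K_*^{-1}C$ lies between $0$ and
$2\cos(\pi m_j/h)$, endpoints included. Write it as $2\cos(\pi e_j/N)$ with $e_j$ a real
number between $Nm_j/h$ and $N/2$, and let $v_j$ be an eigenvector.

The sequence $w(t)=e^{\pi\ii\,e_jt/N}K_*v_j$ solves \eqref{eq:LY} for $\beta=\beta_*$. It is
$2N$-periodic by Lemma \ref{l:periodic}, so $e_j\in\ZZ$. Now
\[
d_j-1<\frac{Nm_j}{h}=m_j+\frac{2m_j}{h}<d_j+1 .
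\]
If $m_j\le h/2$, then $d_j-1<e_j\le N/2$, and so $d_j\le e_j\le N/2$. If $m_j\ge h/2$, then
$N/2\le e_j<d_j+1$, and so $N/2\le e_j\le d_j$.
\end{proof}

\begin{proposition}\label{p:linear}
The maps $\dtA$ and $\dtX$ have the same matrix in suitable bases, and their characteristic
polynomial satisfies
\begin{equation}\label{eq:square}
\calP_\Phi(x)^2=\prod_{j=1}^n(x-\zeta^{e_j})(x-\zeta^{-e_j}).
\end{equation}
\end{proposition}

\begin{proof}
The linearization of \eqref{eq:T} at $\alpha_*$ is
\begin{equation}\label{eq:LT}
v(t+1)+v(t-1)=K_*^{-1}Cv(t).
\end{equation}
The substitution $w=K_*v$ turns \eqref{eq:LY} for $\beta=\beta_*$ into the same recursion.
Its $2n$-dimensional space of real solutions is $E_0\oplus E_1$, where $E_0$ and $E_1$
consist of the solutions supported on the even and on the odd half. Let $(Sv)(t)=v(t+1)$.
By \S\ref{ss:DT}, $\dtA$ is identified with $S^2|_{E_1}$ and $\dtX$ with $S^2|_{E_0}$.
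The isomorphism $S:E_1\to E_0$ intertwines them, which proves the first claim.

Let $v_1,\dots,v_n$ be an eigenbasis of $K_*^{-1}C$, ordered as in Lemma \ref{l:bound}.
Since $0<e_j<N$, the $2n$ sequences $e^{\pm\pi\ii\,e_jt/N}v_j$ form a basis of the complex
solutions of \eqref{eq:LT}. On them $S^2$ acts by $\zeta^{\pm e_j}$. This gives
\eqref{eq:square}.
\end{proof}

\section{Cluster exponents and a Morse index}

\subsection{A Hermitian form}
For an integer $L\ge1$, consider the $2Ln$-dimensional space
\[
V_L=\{f:\ZZ\to\CC^n\ :\ f(t+2L)=\ii\,f(t)\ \text{ for all }t\},
\]
with the inner product $(f,g)=\sum_{t\bmod 2L}\langle f(t),g(t)\rangle$. The operator
$(\Delta f)(t)=f(t+1)+f(t-1)$ on $V_L$ is self-adjoint and commutes with $C$. So for every
$2L$-periodic sequence $K$ of positive diagonal matrices, the operator
$H_K=\Delta K\Delta-C\Delta$ is self-adjoint. Its Hermitian form is
\begin{equation}\label{eq:Q}
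Q_K(f)=(f,H_Kf)=\sum_{t\bmod 2L}\bigl\langle\Delta f(t),\;K(t)\Delta f(t)-Cf(t)\bigr\rangle .
\end{equation}
Let $\ind_L(K)$ be the number of negative eigenvalues of $H_K$. Equivalently, it is the
largest dimension of a subspace of $V_L$ on which $Q_K$ is negative definite.

\begin{lemma}\label{l:constant}
The operator $\Delta$ is invertible on $V_L$. If $K$ is constant and the eigenvalues of
$K^{-1}C$ are $2\cos(\pi l_j/L)$ for integers $0<l_1,\dots,l_n<L$, then
$\ind_L(K)=\sum_j|L-2l_j|$.
\end{lemma}

\begin{proof}
The space $V_L$ is the orthogonal sum of the subspaces $e^{\ii\,\phi t}\,\CC^n$, where
\[
\phi=\frac{(4k+1)\pi}{4L},\qquad -L\le k<L .
\]
As $k$ varies, $|4k+1|$ runs once through the odd integers between $0$ and $4L$. In
particular $|\phi|\neq\pi/2$, so the eigenvalues $2\cos\phi$ of $\Delta$ are nonzero.

Take an eigenbasis $v_1,\dots,v_n$ of $K^{-1}C$ that is orthonormal for
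$\langle v,Kw\rangle$. The form $Q_K$ is diagonal in the basis $e^{\ii\,\phi t}v_j$, with
diagonal entries
\[
8L\cos\phi\,\bigl(\cos\phi-\cos(\pi l_j/L)\bigr).
\]
Such an entry is negative exactly when $|\phi|$ lies strictly between $\pi/2$ and
$\pi l_j/L$, that is, when $|4k+1|$ lies between $2L$ and $4l_j$. There are $|L-2l_j|$ odd
integers in that range.
\end{proof}

By Lemma \ref{l:bound} and (F1), Lemma \ref{l:constant} applies to $(L,K)=(N,K_*)$ and to
$(L,K)=(h,I_n)$. As $h-2m_j=N-2d_j$, it gives
\begin{equation}\label{eq:two}
\ind_N(K_*)=\sum_{j=1}^n|N-2e_j|,\qquad \ind_h(I_n)=\sum_{j=1}^n|N-2d_j| .
\end{equation}

\subsection{The index along solutions of the $Y$-system}
The next two lemmas compare the two indices in \eqref{eq:two}. Together they form step (II).

\begin{lemma}\label{l:homotopy}
The number $\ind_N(K_\beta)$ is the same for all solutions $\beta:\ZZ\to\RR^n$ of
\eqref{eq:Y}.
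\end{lemma}

\begin{proof}
Suppose that $f\in V_N$ and $H_{K_\beta}f=0$. Then $w=K_\beta\Delta f\in V_N$ satisfies
$\Delta w=C\Delta f=CK_\beta^{-1}w$, which is \eqref{eq:LY}. By Lemma \ref{l:periodic},
$w(t)=w(t+2N)=\ii\,w(t)$. So $w=0$, and then $f=0$ because $K_\beta$ and $\Delta$ are
invertible.

Thus $H_{K_\beta}$ is an invertible self-adjoint operator on $V_N$ that depends
continuously on $(\beta(0),\beta(1))\in\RR^{2n}$. Its number of negative eigenvalues is
therefore constant.
\end{proof}

\begin{lemma}\label{l:limit}
There is a solution $\beta$ of \eqref{eq:Y} with $\ind_N(K_\beta)\ge\ind_h(I_n)$.
\end{lemma}

\begin{proof}
We first find solutions along which $K_\beta(t)$ is close to $I_n$ at $h$ out of every
$h+2$ times. Let $r:\ZZ\to\RR$ be the $N$-periodic sequence with
\[
r(t)=\sin\frac{(2t-1)\pi}{2h},\qquad 0\le t\le h+1 .
\]
It is positive for $1\le t\le h$, and $r(0)=r(h+1)=-r(1)=-r(h)<0$. It satisfies
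\[
r(t+1)+r(t-1)=\lambda\,[r(t)]_+ .
\]
Indeed, for $1\le t\le h$ this is the addition formula for the sine, and for $t=0$ and
$t=h+1$ both sides vanish.

For $R>0$, let $\beta_R$ be the solution of \eqref{eq:Y} with $\beta_R(t)=R\,r(t)\,\xi$ at
$t=0,1$, and put $K_R=K_{\beta_R}$. Since $C\xi=\lambda\xi$ and $\ell(s)-[s]_+$ is bounded,
induction on $t\ge0$ gives $\beta_R(t)=R\,r(t)\,\xi+O(1)$ as $R\to\infty$. Hence
\begin{equation}\label{eq:limit}
K_R(kN+t)\longrightarrow I_n\qquad\text{for } k\in\{0,1\},\ 1\le t\le h .
\end{equation}

Next we choose test vectors for which the remaining times do not contribute to
\eqref{eq:Q}. Define an injective linear map $V_h\to V_N$, $g\mapsto\widetilde g$, by
\[
\widetilde g(kN+t)=(-1)^k\,g(kh+t),\qquad k\in\ZZ,\ \ 0\le t\le h+1 .
\]
For $1\le t\le h$ we have $\Delta\widetilde g(kN+t)=(-1)^k\Delta g(kh+t)$. At the other two
times,
\begin{align*}
\Delta\widetilde g(kN)&=(-1)^kg(kh+1)+(-1)^{k-1}g(kh+1)=0,\\
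\Delta\widetilde g(kN+h+1)&=(-1)^{k+1}g(kh+h)+(-1)^kg(kh+h)=0 .
\end{align*}
Therefore
\[
Q_{K_R}(\widetilde g)=\sum_{k=0}^1\sum_{t=1}^h
\bigl\langle\Delta g(kh+t),\;K_R(kN+t)\,\Delta g(kh+t)-Cg(kh+t)\bigr\rangle .
\]
By \eqref{eq:limit}, this Hermitian form in $g\in V_h$ converges to $Q_{I_n}$ as
$R\to\infty$. Take a subspace of $V_h$ of dimension $\ind_h(I_n)$ on which $Q_{I_n}$ is
negative definite. For large $R$, the form $Q_{K_R}$ is negative definite on its image in
$V_N$.
\end{proof}

\subsection{The cluster exponents}

\begin{theorem}\label{t:main}
One has $e_j=d_j$ for all $j$, and $\calP_\Phi(x)=\prod_{j=1}^n(x-\zeta^{d_j})$.
\end{theorem}

\begin{proof}
Lemmas \ref{l:homotopy} and \ref{l:limit} give $\ind_N(K_*)\ge\ind_h(I_n)$. By
\eqref{eq:two}, this reads
\[
\sum_{j=1}^n|N-2e_j|\ \ge\ \sum_{j=1}^n|N-2d_j| .
\]
By Lemma \ref{l:bound}, $|N-2e_j|\le|N-2d_j|$ for each $j$, with equality only if
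$e_j=d_j$. Hence $e_j=d_j$ for all $j$. Since $d_j+d_{n+1-j}=N$, identity \eqref{eq:square}
becomes $\calP_\Phi(x)^2=\prod_j(x-\zeta^{d_j})^2$. The formula follows because
$\calP_\Phi$ is monic.
\end{proof}

\subsection{The identity for heights of roots}

\begin{proposition}\label{p:heights}
The polynomial $\calP_\Phi(x)$ is the only one that satisfies \eqref{eq:heights}.
\end{proposition}

\begin{proof}
For each $j$, the nonzero residues modulo $N$ are $1,\dots,m_j$, then $d_j$, and then
$-(h-m_j),\dots,-1$. As $h-m_j=m_{n+1-j}$, we get
\[
\frac{x^N-1}{x-1}=(x-\zeta^{d_j})\prod_{k=1}^{m_j}(x-\zeta^k)
\prod_{k=1}^{m_{n+1-j}}(x-\zeta^{-k}).
\]
Multiply these identities over $j$. The first factors give $\calP_\Phi(x)$ by Theorem
\ref{t:main}. By (F3), the second and third give the product of $x-\zeta^{\hgt(\gamma)}$
over the positive and over the negative roots $\gamma$, respectively. Uniqueness holds
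because $\CC[x]$ is a domain.
\end{proof}

\end{document}
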